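\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\alg}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}_2^+(\Q)}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

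\title[Differences of singular moduli modulo units]{Multiplicative relations modulo units among differences of singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aslanyan, Eterovi\'c, and Fowler showed that the tuples $(x_1,\ldots,x_n,y)$ of pairwise distinct singular moduli satisfying a relation $\prod (x_i-y)^{a_i}=1$ with non-zero exponents lie, with finitely many exceptions, on finitely many explicit curves. We reach the same conclusion assuming only that the product is an algebraic unit. This follows from a lower bound of optimal order for the fractional ideal generated by the product. We also treat products of arbitrary differences $x_i-x_k$. The main step is an asymptotic formula for the height of a rational function at special points of $\C^n$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\h$ for the upper half plane and $j\colon\h\to\C$ for the modular invariant. The values of $j$ at imaginary quadratic points are called singular moduli, and they are algebraic integers. The discriminant $\Delta(x)$ of a singular modulus $x$ is that of the endomorphism ring of an elliptic curve with invariant $x$. A tuple of singular moduli is called a special point, and $D$ will always denote the largest absolute value of the discriminants of its entries.

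This paper is about cancellation between the prime factorisations of differences of singular moduli. Some cancellation is forced by identities between modular functions. To describe it we use the following terms, adapted from \cite{AEF}.

\begin{definition}
A $j$-map on $\h^m$ is either a constant function whose value is a singular modulus, or a function $j(gz_c)$ with $g\in\GL$ and $1\le c\le m$. A special subvariety of $\C^n$ of dimension $m\geq 0$ is the image of $\h^m$ under an $n$-tuple of $j$-maps in which every variable occurs. A special curve in $\C^{n+1}$, given by pairwise distinct $j$-maps $(f_1,\ldots,f_n,f)$, is called multiplicative if $\prod_i(f_i-f)^{a_i}=1$ for some $a_1,\ldots,a_n\in\Z\setminus\{0\}$.
\end{definition}

Our starting point is a theorem of Aslanyan, Eterovi\'c, and Fowler.

\begin{thm}[{\cite[Theorems~1.4 and~1.5]{AEF}}]\label{thm:AEF}
Let $n\in\Z_{>0}$. The multiplicative special curves in $\C^{n+1}$ are finite in number, and there are none if $n\le5$. They contain all but finitely many of the tuples $(x_1,\ldots,x_n,y)$ of pairwise distinct singular moduli for which $\prod_i(x_i-y)^{a_i}=1$ with some $a_1,\ldots,a_n\in\Z\setminus\{0\}$.
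\end{thm}

We show that a relation between the ideals $(x_i-y)$ is enough.

\begin{thm}\label{thm:unit}
Let $n\in\Z_{>0}$. The multiplicative special curves in $\C^{n+1}$ contain all but finitely many of the tuples $(x_1,\ldots,x_n,y)$ of pairwise distinct singular moduli for which
\[\prod_{i=1}^n(x_i-y)^{a_i}\ \text{ is an algebraic unit}\]
with some $a_1,\ldots,a_n\in\Z\setminus\{0\}$. In particular, for $n\le 5$ there are only finitely many such tuples.
\end{thm}

In fact the product is far from being a unit, even if a bounded number of primes is ignored. For a finite set $S$ of rational primes and a non-zero element $\xi$ of a number field $K$, put
\[h_S(\xi)=\frac1{[K:\Q]}\sum_{\mathfrak p}\lvert\ord_{\mathfrak p}\xi\rvert\log N\mathfrak p,\]
where $\mathfrak p$ runs over the prime ideals of $K$ not above $S$. This does not depend on $K$, and it vanishes exactly when $\xi$ is an $S$-unit.

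\begin{thm}\label{thm:main}
Let $n,s\in\Z_{>0}$. There is $\kappa=\kappa(n,s)>0$ such that all but finitely many tuples $(x_1,\ldots,x_n,y)$ of pairwise distinct singular moduli have the following property. For all $a_1,\ldots,a_n\in\Z\setminus\{0\}$, either
\begin{enumerate}
\item the tuple lies on a special curve along which $\prod_i(X_i-Y)^{a_i}$ is constant, or
\item for every set $S$ of at most $s$ primes,
\[h_S\Big(\prod_{i=1}^n(x_i-y)^{a_i}\Big)\geq\kappa\log D.\]
\end{enumerate}
For a given $n$ only finitely many curves occur in \textup{(1)}, and the constant is always rational.
\end{thm}

The order $\log D$ cannot be improved: by Proposition~\ref{prop:ht}, the left hand side in (2) is $O_n(\max_i\lvert a_i\rvert\log D)$.

\subsection{Arbitrary differences}

The factors need not have a term $y$ in common. For a family of integers $a=(a_{ik})_{1\le i<k\le n}$, put
\[F_a=\prod_{i<k}(X_i-X_k)^{a_{ik}}.\]
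Let $T\subset\C^n$ be a special subvariety given by pairwise distinct $j$-maps $f_1,\ldots,f_n$ on $\h^m$. We call $F_a$ a modular unit on $T$ if $F_a(f_1,\ldots,f_n)$ has neither zeros nor poles on $\h^m$. This condition always holds if $T$ is a point.

\begin{thm}\label{thm:all}
Let $n,s\in\Z_{>0}$. There is a finite collection $\mathcal T$ of special subvarieties of $\C^n$ with the following property. Let $x$ be an $n$-tuple of pairwise distinct singular moduli, let $a\neq0$, and suppose that $F_a(x)$ is an $S$-unit for some set $S$ of at most $s$ primes. Then $x$ lies on some $T\in\mathcal T$ on which $F_a$ is a modular unit.

Conversely, there is a finite set $S_0$ such that $F_a(x)$ is an $S_0$-unit whenever such a tuple $x$ lies on some $T\in\mathcal T$ on which $F_a$ is a modular unit.
\end{thm}

Call a sequence of points of an irreducible variety generic if every proper closed subset contains only finitely many of its terms. Along generic sequences there is asymptotically no cancellation at all. Below, $h$ is the absolute logarithmic height.

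\begin{thm}\label{thm:generic}
Let $x=(x_1,\ldots,x_n)$ run through a generic sequence of special points of $\C^n$.
\begin{enumerate}
\item If $F\in\alg(X_1,\ldots,X_n)$ is non-zero and has degree $d_i$ as a rational function of $X_i$, then
\[h(F(x))=3\sum_{i=1}^nd_i\log\lvert\Delta(x_i)\rvert+o(\log D).\]
\item Uniformly for $a\ne0$ and for sets $S$ of bounded cardinality,
\[h_S(F_a(x))=3\sum_{i<k}\lvert a_{ik}\rvert\log\lvert\Delta(x_i)\Delta(x_k)\rvert+o\big(\max\lvert a_{ik}\rvert\log D\big).\]
\end{enumerate}
\end{thm}

The proofs use the recent theorem of OpenAI \cite{QRH} that Dirichlet $L$-functions have a common zero-free half plane (Theorem~\ref{thm:QRH} below). Like the proof of Theorem~\ref{thm:AEF}, they are ineffective.

\subsection{Earlier work}

Pila and Tsimerman \cite{PT} proved the case $y=0$ of Theorem~\ref{thm:AEF}, and Fowler \cite{Fowler} treated other fixed values of $y$. Explicit results for a small number of terms are in \cite{BGT,FT}. All of these concern exact relations.

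The prime factors of a single difference were determined, for coprime fundamental discriminants, by Gross and Zagier \cite{GZ}. Habegger \cite{Hab15} proved that only finitely many singular moduli are units. Bilu, Habegger, and K\"uhne \cite{BHK} showed that there are none, and Li \cite{Li} extended this to all differences. Thus Theorem~\ref{thm:unit} is known for $n=1$. Herrero, Menares, and Rivera-Letelier \cite{HMR} proved that $x-y$ is an $S$-unit for only finitely many $x$ when $y$ and $S$ are fixed; see also \cite{Campagna}. These theorems extend to products whose exponents all have the same sign. With mixed signs one has to bound the common divisors of two differences.

Theorem~\ref{thm:generic}(1) gives such a bound. It is a modular counterpart of the estimates of Bugeaud, Corvaja, and Zannier \cite{BCZ} and Levin \cite{Levin} for common divisors of polynomials in $S$-units. Silverman \cite{Sil05} related estimates of that type to Vojta's conjecture. That conjecture concerns points of bounded degree, whereas here the degree tends to infinity.

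The idea of the proof is as follows. Frobenius elements at small split primes produce many conjugates of $x$ which are related to $x$ by isogenies of small degree. Together they form a point on a special subvariety $V$ of dimension at most $n$. The copies of $F$ are nearly independent on $V$, and so a generating set of polynomials in them spans almost a full space of sections. Siegel's lemma turns this into a height inequality. The comparison of Galois and Hecke actions is due to Edixhoven \cite{Edix}, and the use of unipotent flows to equidistribute special subvarieties is due to Clozel and Ullmo \cite{CU05}. The passage from intersection numbers to heights through Siegel's lemma is in the spirit of Habegger \cite{Hab17}.

\subsection{Structure of this paper}

Section~\ref{sec:prelim} collects facts about heights and singular moduli. Section~\ref{sec:curves} identifies the exceptional curves. Section~\ref{sec:special} constructs the conjugates and the variety $V$, and Section~\ref{sec:height} proves the height estimates. The theorems are deduced in Section~\ref{sec:pf}. Section~\ref{sec:ZP} compares them with the Zilber--Pink conjecture and records what is left open.

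\section{Preliminaries}\label{sec:prelim}

\subsection{Places and heights}

For $p\le\infty$, give the set of absolute values $\lvert\cdot\rvert_v$ of $\alg$ extending $\lvert\cdot\rvert_p$ its Galois invariant probability measure. Write $\int_p$ for the integral over this set, and $\int=\sum_{p\le\infty}\int_p$. Then
\[h(\xi)=\int\log^+\lvert\xi\rvert_v,\qquad h_S(\xi)=\sum_{p\notin S\cup\{\infty\}}\int_p\big\lvert\log\lvert\xi\rvert_v\big\rvert.\]

For an effective divisor $W$ on a smooth projective variety over $\alg$, let $\lambda_W(P)=\lambda_W(P,v)$ be a non-negative Weil function \cite[Chapter~2]{BG}. We have $\int\lambda_W(P)=h_{\mathcal O(W)}(P)+O(1)$ for $P\notin W$. Weil functions are additive and functorial, up to errors which are bounded and which vanish above all but finitely many $p$. If $\alpha,\beta$ are non-zero sections of a line bundle $\cL$, then
\begin{equation}\label{eq:gcd}
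\int\min\{\lambda_{\dv\alpha}(P),\lambda_{\dv\beta}(P)\}=h_\cL(P)-h(\alpha(P):\beta(P))+O(1).
\end{equation}
We call $\alpha,\beta$ coprime if they are non-zero and their divisors have no common component.

Let $\rd K$ be the root discriminant of a number field $K$. It is submultiplicative in composita, and $\log\rd\Q(\gamma)\le\log d+2dh(\gamma)$ if $\gamma$ has degree $d$. We use Siegel's lemma in the following form.

\begin{lem}\label{lem:siegel}
Let $\Lambda\subset\alg^{J}$ be a non-zero subspace defined over a number field $K$. Suppose that $\Lambda$ is cut out by linear forms over $\alg$ of projective height at most $H$. Then $\Lambda$ contains a non-zero vector over $K$ of projective height at most
\[\frac{J}{\dim\Lambda}(H+\log J)+\frac12\log\rd K.\]
\end{lem}

\begin{proof}
By duality and Hadamard's inequality, the Arakelov height of $\Lambda$ is at most $J(H+\log J)$. Apply the Bombieri--Vaaler theorem \cite[Theorem~2.9.4]{BG}.
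\end{proof}

\subsection{Singular moduli}

\begin{thm}[{\cite[Theorem~1.1]{QRH}}]\label{thm:QRH}
No Dirichlet $L$-function has a zero of real part greater than $7/8$.
\end{thm}

Any fixed number less than $1$ would serve in place of $7/8$. By the explicit formula, a non-principal character $\chi$ modulo $q$ satisfies
\begin{equation}\label{eq:primes}
\sum_{p\le t}\chi(p)\log p\ll t^{7/8}\log^2(qt).
\end{equation}

We first show that distinct singular moduli are not too close at any place. The use of non-commuting endomorphisms goes back to \cite{GZ,GL}. See \cite{HMR} for a bound of this kind with $y$ and $p$ fixed.

\begin{prop}\label{prop:sep}
There is an absolute constant $C$ such that $\lvert x-y\rvert_v\geq D^{-C}$ for every pair $(x,y)$ of distinct singular moduli and every $v$.
\end{prop}

\begin{proof}
For archimedean $v$, the bound $\lvert x-y\rvert\geq800D^{-4}$ is proved in \cite{BFZ}. Let $v$ lie above $p<\infty$, and suppose that $\rho=\lvert x-y\rvert_v^{1/12}<1$. Work over the ring of integers $\mathcal O$ of a sufficiently large finite extension of $\Q_p$, and let $I=\{t\in\mathcal O:\lvert t\rvert_v\le\rho\}$. It suffices to show that either $\rho\geq1/2$, or $I$ contains a non-zero rational integer of absolute value at most $4D^2$.

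Use the Legendre normal form if $p\neq2$, and the Deuring normal form if $p=2$ \cite[Appendix~A]{AEC}. The parameters with invariant $x$ are the roots of
\[(t^2-t+1)^3-2^{-8}xt^2(t-1)^2,\quad\text{respectively}\quad t^3(t^3-24)^3-x(t^3-27),\]
and they give curves with good reduction. Evaluate the polynomial for $y$ at a root of the polynomial for $x$. As the polynomials are monic of degree at most $12$, we find parameters for $x$ and $y$ which are congruent modulo $I$. So there are elliptic curves $E_1,E_2$ over $\mathcal O$, with invariants $x,y$, which have the same reduction $E$ over $\mathcal O/I$. By rigidity, $\End E$ embeds in the endomorphism ring of the special fibre.

Let $\phi_1\in\End E_1$ and $\phi_2\in\End E_2$ be square roots of $\Delta(x)$ and $\Delta(y)$. The element $\psi=\phi_1\phi_2-\phi_2\phi_1$ of $\End E$ acts as zero on the Lie algebra of $E$, and $\psi^2=-\deg\psi$. Hence $\deg\psi\in I$. Since $\deg\psi\le4D^2$, we may assume that $\psi=0$.

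Now $\phi_1$ and $\phi_2$ generate the same quadratic field. Let $c_1,c_2$ be the conductors of $\Delta(x),\Delta(y)$. After changing the sign of $\phi_2$ if necessary, $c_2\phi_1=c_1\phi_2$ in $\End E$. On the Lie algebras of $E_1$ and $E_2$, these two endomorphisms act by square roots of $c_2^2\Delta(x)$ which are congruent modulo $I$. If the square roots are opposite, then $4c_2^2\Delta(x)\in I$ and we are done.

Suppose that they are equal, and take an isogeny $\beta_0\colon E_2\to E_1$. Its reduction commutes with $\phi_1$, so a positive multiple of this reduction comes from some $\gamma\in\Z[\phi_1]\subset\End E_1$. Then $\hat\gamma\beta_0$ reduces to a positive integer. Choose an isogeny $\beta\colon E_2\to E_1$ which reduces to the least possible positive integer $N$. We have $N>1$, because $x\ne y$. Let $q$ be a prime factor of $N$. By minimality $\beta$ is not divisible by $q$, so $\beta(E_2[q])$ contains a point of order $q$. This point vanishes modulo $I$. The theory of the formal group \cite[IV.3.2 and IV.6.1]{AEC} gives $q=p$ and $\rho\geq p^{-1/(p-1)}\geq1/2$.
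\end{proof}

\begin{prop}\label{prop:ht}
For singular moduli $x$ of discriminant $\Delta\to-\infty$,
\[h(x)=(3+o(1))\log\lvert\Delta\rvert\quad\text{and}\quad\int_\infty\log\lvert x\rvert_v=h(x)+o(\log\lvert\Delta\rvert).\]
\end{prop}

\begin{proof}
We follow \cite{Hab15}; see also \cite[\S4]{BHK}. The stable Faltings height $h_F$ of the elliptic curve satisfies $h(x)=12h_F+O(\log(2+h(x)))$. The Chowla--Selberg formula and its extension to orders \cite{NT} give
\[h_F=\frac14\log\lvert\Delta\rvert+\frac12\frac{L'}{L}(1,\chi)+O(\log\log\lvert\Delta\rvert),\]
where $\chi$ is the character of $\Q(\sqrt\Delta)$. Partial summation, with \eqref{eq:primes} used for $t\geq(\log\lvert\Delta\rvert)^{17}$, shows that $(L'/L)(1,\chi)=O(\log\log\lvert\Delta\rvert)$. This proves the first formula.

Since $x$ is integral, the second formula says that $\int_\infty\log^+\lvert1/x\rvert_v=o(\log\lvert\Delta\rvert)$. The integrand is $O(\log\lvert\Delta\rvert)$ by Proposition~\ref{prop:sep}. The conjugates of $x$ equidistribute for the hyperbolic measure \cite{Duke,CU04}. So the limiting proportion of them with $\lvert x\rvert_v<\delta$ tends to $0$ with $\delta$, and the formula follows.
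\end{proof}

\subsection{Sequences of special points}\label{subsec:seq}

Fix $N_0\geq3$. Let $\Gamma$ be the image of $\Gamma(N_0)$ in $G=\mathrm{PSL}_2(\mathbb R)$. Let $Y$ be the compactification of $\Gamma\backslash\h$, with its usual model over $\Q(\zeta_{N_0})$, and let $\pi\colon\h\to Y$ be the projection. A point $P=(P_1,\ldots,P_m)$ of $X=Y^m$ is special if each $x_i=j(P_i)$ is a singular modulus.

The Andr\'e--Oort conjecture for $\C^m$, proved by Pila \cite{Pila}, states that the Zariski closure of a set of special points is a finite union of special subvarieties. Hence a sequence of special points of $X$ is generic if and only if the following hold: each $\lvert\Delta(x_i)\rvert$ tends to infinity, and for each $N\geq1$ and $i\ne i'$ we eventually have $\Phi_N(x_i,x_{i'})\neq0$. Here $\Phi_N$ is the $N$th modular polynomial.

We work along such sequences and omit the index. Assertions are meant to hold for all but finitely many terms. A positive quantity is \emph{small} if it is at most $D^{o(1)}$. An algebraic number is \emph{negligible} if it has small degree and height $o(\log D)$. A field $K$ generated by boundedly many negligible numbers has small degree, and $\log\rd K$ is small.

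After passing to a subsequence, each $x_i$ either has small discriminant or satisfies $\log\lvert\Delta(x_i)\rvert\gg\log D$. In the first case $x_i$ is negligible. In the second case we call the coordinate \emph{large}; by Siegel's class number bound, its degree is then at least a fixed power of $D$. We write $X=X'\times X''$ and $P=(P',P'')$, where $P'$ consists of the large coordinates.

To prove an estimate with error $o(\log D)$, it is enough to obtain the error $\epsilon\log D$, for each $\epsilon>0$, on some subsequence of any given subsequence. We therefore pass to subsequences freely.

\section{Multiplicative special curves}\label{sec:curves}

Say that an irreducible hypersurface of $\h^m$ or $Y^m$ \emph{involves} the $c$th variable if it is not pulled back from the product of the other factors. The next result refines \cite[Theorem~4.2]{AEF}, where the product is assumed to be constant. The choice of a highest zero is taken from \cite{Fowler}, and the comparison of $F(\gamma z)$ with $F(z)$ from \cite{AEF}.

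\begin{prop}\label{prop:curves}
Let $f_1,\ldots,f_n,f$ be pairwise distinct $j$-maps on $\h^m$, where $m\geq1$ and every variable occurs. If $f$ is constant, assume that $f=j((\Delta+\sqrt\Delta)/2)$ for a discriminant $\Delta$. Let $F=\prod_i(f_i-f)^{a_i}$ with all $a_i\in\Z\setminus\{0\}$. Then one of the following holds.
\begin{enumerate}
\item Each variable is involved in some component of the divisor of $F$ on $\h^m$.
\item We have $m=1$, the function $F$ is a rational constant, and the curve $(f_1,\ldots,f_n,f)(\h)$ belongs to a finite set depending only on $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $f$ does not depend on $z_c$. Give the other variables general values, subject to $f=j(\tau)$ with $\im\tau>1$ if $f$ is non-constant. If $f$ is constant, let $\tau=(\Delta+\sqrt\Delta)/2$. In both cases, the points of largest imaginary part in $\SL\tau$ are those of $\tau+\Z$.

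The $f_i$ which depend on $z_c$ can be written as $j(r_iz_c+s_i)$, with distinct pairs of rationals $r_i>0$ and $0\le s_i<1$. Choose $i$ with $r_i$ minimal. At $z_c=(\tau-s_i)/r_i$, the factor $f_i-f$ vanishes and no other factor does. So some component of $\dv F$ involves $z_c$. Such a component lies in a hypersurface $f_{i'}=f$ with $f_{i'}$ depending on $z_c$. It therefore also involves the variable of $f$, if there is one.

Hence (1) holds unless $m=1$, the map $f$ is non-constant, and $F$ has no zeros or poles. Assume this, and change the variable so that $f=j(z)$. The non-constant $f_i$ are then of the form $j(gz)$, with $g$ a primitive integer matrix of determinant greater than $1$.

We claim that every non-trivial product of powers of distinct functions $j(gz)-j(z)$ has a zero or a pole. Let $N$ be the largest determinant which occurs. After a substitution from $\SL$, we may assume that one of the factors is $j(-1/(Nz))-j(z)$. It vanishes at $z_0=\sqrt{-1/N}$. The integer matrices fixing $z_0$ are the matrices $\left(\begin{smallmatrix}u&-t\\Nt&u\end{smallmatrix}\right)$, of determinant $u^2+Nt^2$. Such a matrix is primitive with determinant in $(1,N]$ only if $u=0$ and $t=\pm1$. So no other factor vanishes at $z_0$, and the claim is proved.

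Apply the claim to $F(\gamma z)/F(z)$ for $\gamma\in\SL$. The primitive matrices of a given determinant form one double coset of $\SL$, so the exponent of $j(gz)-j(z)$ in $F$ depends only on $\det g$. Thus
\[F=\pm\prod_{1<N\le n}\Phi_N(j,j)^{b_N}\prod_{f_i\text{ constant}}(j-f_i)^{a_i}\]
for some integers $b_N$. The restriction $N\le n$ holds because $\Phi_N(j,j)$ accounts for more than $N$ factors. This rational function of $j$ has no zeros or poles in $\C$. So it equals its leading coefficient, which is rational. Moreover, each constant $f_i$ is a root of some $\Phi_N(X,X)$ with $1<N\le n$. This leaves finitely many curves.
\end{proof}

\section{Special subvarieties and equidistribution}\label{sec:special}

\subsection{Conjugates in general position}

Let $P$ be a generic sequence of special points of $X=Y^m$. Call a prime $\ell$ split if it splits in every $\Q(\sqrt{\Delta(x_i)})$ and divides no $\Delta(x_i)$. By \eqref{eq:primes}, there are $\gg t/\log t$ split primes up to $t$ once $t\geq(\log D)^{17}$. So, for any small $B$, there are more than $B$ split primes below some small bound.

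Let $\tau_\ell\in\Gal(\alg/\Q)$ be a Frobenius element at a split prime $\ell$. By the theory of complex multiplication, $\tau_\ell$ acts on each $x_i$ through an invertible ideal of norm $\ell$. In particular, $\Phi_\ell(x_i,\tau_\ell x_i)=0$.

\begin{lem}\label{lem:conj}
Fix $k\geq1$, and let $K\ni\zeta_{N_0}$ be a field of small degree. There are $\sigma_1=1,\sigma_2,\ldots,\sigma_k\in\Gal(\alg/K)$ such that $(\sigma_1P',\ldots,\sigma_kP',P'')$ is generic in $(X')^k\times X''$, and each $\sigma_bx_i$ is related to $x_i$ by an isogeny of small degree.
\end{lem}

\begin{proof}
Let $A=\lfloor\log D\rfloor$. By the pigeonhole principle, there are $A^3$ small split primes $\ell$ for which the $\tau_\ell$ have the same restriction to $K$. For a large coordinate $x_i$, the numbers $\tau_\ell x_i$ are pairwise distinct. Indeed, otherwise the order of discriminant $\Delta(x_i)$ would contain an element of non-square norm $\ell\ell'<\lvert\Delta(x_i)\rvert/4$.

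A given invariant is related to only $O(A^2)$ others by isogenies of degree at most $A$. So we can choose $\ell_1,\ldots,\ell_k$ in turn such that no such isogeny relates $\tau_{\ell_b}x_i$ and $\tau_{\ell_{b'}}x_{i'}$, for $b\ne b'$ and large $x_i,x_{i'}$. Put $\sigma_b=\tau_{\ell_1}^{-1}\tau_{\ell_b}$. Then $\sigma_bx_i$ and $x_i$ are related by an isogeny of degree $\ell_1\ell_b$. An isogeny of degree $N$ changes the discriminant by a factor of at most $N^2$, so no isogeny of bounded degree relates a large coordinate to a coordinate of $P''$. Genericity now follows from the criterion of Section~\ref{subsec:seq}.
\end{proof}

\subsection{The smallest variety of small degree}

The degree of a closed subset of $Y^M$ will mean the sum of the degrees of its components in a fixed projective embedding. We call a closed subset \emph{admissible} if it has small degree and is defined over a field of small degree. Let $T_\ell$ be the correspondence on $\C^M$ given by $\Phi_\ell$ in every coordinate.

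\begin{thm}[{\cite[Theorem~4.1]{Edix}}]\label{thm:edix}
Let $Z\subset\C^M$ be a closed subset whose components all have dimension $r$ and all contain a special point. Let $\ell>3$ be a prime which exceeds the degrees of the coordinate projections of these components to $\C^r$. If $Z\subset T_\ell Z$, then every component of $Z$ is special.
\end{thm}

\begin{prop}\label{prop:env}
Let $R$ be a generic sequence of special points of $Y^M$ with all coordinates large. Along a subsequence, there is an irreducible admissible variety $V\ni R$, of constant dimension $r\geq1$, with the following properties.
\begin{enumerate}
\item Every admissible closed subset which contains $R$ contains $V$.
\item $V$ is the closure of the image of $\h^r$ under $z\mapsto(\pi(g_\iota z_{c(\iota)}))_{1\le\iota\le M}$, where $g_\iota\in\GL$ and $\iota\mapsto c(\iota)$ is a fixed surjection onto $\{1,\ldots,r\}$.
\item $V$ is defined over $\Q(\zeta_N)$ for some small $N$.
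\end{enumerate}
\end{prop}

\begin{proof}
Choose the subsequence and the irreducible admissible $V\ni R$ so that $r=\dim V$ is as small as possible. If $Z\ni R$ is admissible, then so are the components of $V\cap Z$, by B\'ezout's theorem. Hence (1) follows from the minimality of $r$.

Let $Z$ be the union of the conjugates over $\Q$ of $j(V)\cap\C^M$. It has small degree, so there is a small split prime $\ell$ as large as Theorem~\ref{thm:edix} requires. The set $T_\ell Z$ has small degree and is defined over $\Q$. It contains $j(R)$, because $\tau_\ell j(R)\in Z$. By (1), it contains $j(V)\cap\C^M$, and hence $Z$. So $j(V)\cap\C^M$ is special. No coordinate is constant on $V$, since the coordinates of $R$ do not have small degree. This gives (2).

Take the $g_\iota$ to be primitive integer matrices, with $g_\iota=1$ for one index in each fibre of $\iota\mapsto c(\iota)$. Their determinants are small, since $V$ projects onto the corresponding curves $\Phi_{\det g_\iota}=0$. Let $N=N_0\prod_\iota\det g_\iota$. For a function $\varphi$ on $Y$ defined over $\Q(\zeta_{N_0})$, the Fourier coefficients of $\varphi(\pi(g_\iota z))$ lie in $\Q(\zeta_N)$. This gives (3).
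\end{proof}

\subsection{Equidistribution}\label{subsec:equi}

Keep the notation of Proposition~\ref{prop:env}. The normalisation of $V$ is $\tilde V=C_1\times\cdots\times C_r$, where $C_c$ is the compactification of $\Gamma_c\backslash\h$ and
\[\Gamma_c=\bigcap_{c(\iota)=c}g_\iota^{-1}\Gamma g_\iota.\]
Let $\omega$ be the hyperbolic area form, scaled so that $\SL\backslash\h$ has area $1$, and let $e_c$ be the area of $C_c$. Each function $j(g_\iota z_c)$ with $c(\iota)=c$ has degree $e_c$ on $C_c$. Hence $e_c$ is small. The genus of $C_c$ is at most $1+e_c/12\le e_c$.

On unit tangent bundles, the map $\tilde V\to Y^M$ induces
\[\prod_{c=1}^r\Gamma_c\backslash G\to(\Gamma\backslash G)^M,\qquad(u_c)_c\mapsto(g_\iota u_{c(\iota)})_\iota.\]
Let $\nu_V$ be the image of the Haar probability measure under this map.

\begin{lem}\label{lem:equi}
The measures $\nu_V$ converge weakly to the Haar probability measure on $(\Gamma\backslash G)^M$.
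\end{lem}

\begin{proof}
As $\nu_V$ is a product over $c$, we may assume that $r=1$. The measures are tight, because their marginals are Haar measure. Each is invariant and ergodic under the diagonal horocycle flow. By the theorem of Mozes and Shah \cite{MS}, which rests on Ratner's classification, every limit $\nu$ of such measures is the invariant measure on a closed orbit of a closed subgroup $L\subset G^M$.

For $\iota\neq\iota'$, the degree of the Hecke correspondence of $g_\iota g_{\iota'}^{-1}$ tends to infinity, since $R\in V$ is generic. Hecke correspondences whose degrees tend to infinity equidistribute \cite{EO}. So $\nu$ projects to Haar measure on each pair of factors, and the Lie algebra of $L$ surjects onto each pair of factors of $\mathfrak{sl}_2(\mathbb R)^M$. Since $\mathfrak{sl}_2(\mathbb R)$ is simple, Goursat's lemma gives $L=G^M$.
\end{proof}

\section{Heights at special points}\label{sec:height}

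For a line bundle or divisor $\cL$ on $X=Y^m$, let $d_i(\cL)$ be its degree on a fibre in the $i$th direction, divided by the degree of $j\colon Y\to\PP^1$. A prime divisor $W$ has $d_i(W)\geq0$, with strict inequality exactly when $W$ involves the $i$th variable. This section proves the following result.

\begin{thm}\label{thm:height}
Let $P$ be a generic sequence of special points of $X$.
\begin{enumerate}
\item For every line bundle $\cL$ on $X$ over $\alg$,
\[h_\cL(P)=\sum_{i=1}^md_i(\cL)h(x_i)+o(\log D).\]
\item If $W,W'$ are effective divisors over $\alg$ with no common component, then
\[\int\min\{\lambda_W(P),\lambda_{W'}(P)\}=o(\log D).\]
\end{enumerate}
\end{thm}

\subsection{The height of a pencil}

\begin{prop}\label{prop:key}
Let $P$ be a generic sequence of special points of $X$ with all coordinates large, and let $\cL$ be very ample. Let $\alpha,\beta$ be sequences of sections of $\cL$ whose coordinates in a fixed basis over $\alg$ are negligible. Suppose that they converge in $H^0(X_\C,\cL)$ to coprime sections. Then $\alpha(P),\beta(P)$ are not both zero, and
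\[h(\alpha(P):\beta(P))\geq\sum_{i=1}^md_i(\cL)h(x_i)-o(\log D).\]
\end{prop}

\begin{proof}
Replacing $\cL,\alpha,\beta$ by a fixed power, we may assume that the $d_i=d_i(\cL)$ are positive integers. Fix $\epsilon\in(0,1)$. Then fix $\eta>0$ and $k\in\Z_{>0}$ with
\begin{equation}\label{eq:param}
(1+m\eta)^m-1+\frac{m^2}k\le\frac{\epsilon^m}4,\qquad k\eta^2\geq4.
\end{equation}

Let $K_0$ be generated by the coordinates of $\alpha,\beta$ over a fixed field of definition of $X$, $\cL$ and the basis. Take $\sigma_1,\ldots,\sigma_k\in\Gal(\alg/K_0)$ from Lemma~\ref{lem:conj}, and apply Proposition~\ref{prop:env} to
\[R=(\sigma_1P,\ldots,\sigma_kP)\in X^k.\]
Index the coordinates by pairs $(b,i)$, and write $j_{b,i}$ for their $j$-invariants. The isogeny relation between $x_i$ and $\sigma_bx_i$ has small degree, so it holds on $V$ by Proposition~\ref{prop:env}(1). Hence $c(b,i)=c(i)$ is independent of $b$, and $r\le m$. Put
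\[\delta_c=\sum_{c(i)=c}d_i,\qquad q_c=k\delta_ce_c,\qquad q=q_1\cdots q_r,\qquad Q=\prod_{b,i}j_{b,i}^{\,d_i}.\]
The polar divisor of $Q$ on $\tilde V$ is $\cQ=\sum_c\cQ_c$, where $\cQ_c$ comes from a divisor of degree $q_c$ on $C_c$.

Let $\cM$ be the pullback of $\cL^{\boxtimes k}$ to $\tilde V$. Let $\alpha_b,\beta_b$ be the pullbacks of $\alpha,\beta$ from the $b$th copy of $X$. They define a rational map
\[\phi=(\alpha_b:\beta_b)_b\colon V\dashrightarrow(\PP^1)^k\subset\PP^{2^k-1};\]
by Lemma~\ref{lem:equi}, $V$ is not contained in the locus of indeterminacy.

\medskip
\emph{Step 1: intersection numbers.} We claim that $\phi$ is generically finite onto its image and that, with $\mu=\deg\phi\cdot\deg\overline{\phi(V)}$,
\begin{align}
\deg(\cM|_{C_c})&=(1+o(1))q_c,\label{eq:one}\\
(\cM|_{C_c\times C_{c'}})^2&\geq2(1-1/k-o(1))q_cq_{c'}\quad(c\ne c'),\label{eq:two}\\
\mu&\geq r!\,(1-r^2/k-o(1))q.\label{eq:three}
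\end{align}

Let $\Theta$ be the pullback to $X$ of the Fubini--Study form representing the hyperplane class, either under the embedding given by $\cL$ or under $(\alpha:\beta)$. View $u\in(\Gamma\backslash G)^m$ as a tuple of tangent vectors $u_i$ to the factors of $X$, of length $1$ for $\omega$. Let $A(u)$ be the Gram matrix, for $\Theta$, of the $r$ vectors $\sum_{c(i)=c}u_i$. It is Hermitian and positive semidefinite. In the second case $A$ varies along the sequence. It converges, locally uniformly away from the base locus of the limiting pencil, to the matrix $A_\infty$ of that pencil. In the first case put $A_\infty=A$.

The Haar mean of $A_\infty$ is $\operatorname{diag}(\delta_1,\ldots,\delta_r)$. Indeed, by coprimality almost every fibre in the $i$th direction misses the base locus. Integrating over such a fibre shows that the squared length of $u_i$ has mean $d_i$. The inner product of $u_i$ and $u_{i'}$ for $i\neq i'$ is then integrable, and it has mean $0$, as one sees by rotating $u_i$.

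Let $\theta$ be the sum of the pullbacks of $\Theta$ to $\tilde V$ from the $k$ copies of $X$. For $I\subset\{1,\ldots,r\}$ of cardinality $t$, we have
\[\int_{\tilde V}\theta^t\wedge\bigwedge_{c\notin I}\omega_c=t!\,e_1\cdots e_r\int{\det}_I\big(A(u^{(1)})+\cdots+A(u^{(k)})\big)\,d\nu_V.\]
Here $\omega_c$ is the area form of $C_c$, $\det_I$ is the principal minor, and $u^{(b)}$ belongs to the $b$th copy. Expand the minor into $k^t$ mixed discriminants. These are non-negative, so for a lower bound we may keep only the $k(k-1)\cdots(k-t+1)$ terms in which the indices $b$ are distinct. Apply Lemma~\ref{lem:equi} with compactly supported cutoffs. The lower limit of the integral of each such term is at least its Haar mean for $A_\infty$. By independence and multilinearity, this mean is $\prod_{c\in I}\delta_c$.

The first choice of $\Theta$, with $t=2$, gives \eqref{eq:two}. The second choice, with $t=r$, shows that $\int\theta^r>0$. So $\phi$ is generically finite, $\int\theta^r=\mu$, and \eqref{eq:three} follows. For the first choice $A$ is bounded and continuous, because the hyperbolic metric dominates a smooth metric on $Y$. For $t=1$ the integrals therefore converge to the Haar mean, and this is \eqref{eq:one}.

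\medskip
\emph{Step 2: a space of sections.} Let $K=K_0(\zeta_N)$, with $N$ as in Proposition~\ref{prop:env}(3). The integer $\mu$ is at most the degree of $V$ for $\cL^{\boxtimes k}$, so it is small. Choose a small integer $w$ with
\[\mu+\log\rd K=o(w),\]
and put
\[w_0=\lfloor(1-\epsilon)w\rfloor,\quad w_1=w+\mu,\quad w_2=\lfloor\eta w_1\rfloor,\quad w_3=w_1+rw_2.\]
Let $E\subset H^0(\tilde V,\cM^{w_1})$ be spanned by the sections
\begin{equation}\label{eq:mon}
\psi\prod_{b=1}^k\alpha_b^{\,n_b}\beta_b^{\,w-n_b}\qquad(0\le n_b\le w),
\end{equation}
where $\psi$ is a monomial of degree $\mu$ in the projective coordinates given by $\cL^{\boxtimes k}$.

Let $V'=\overline{\phi(V)}$ have degree $d'$. Without the factor $\psi$, the products \eqref{eq:mon} span the part of degree $w$ of the homogeneous coordinate ring of $V'$. Projecting $V'$ birationally onto a hypersurface of degree $d'$, we see that this part has dimension at least
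\[\sum_{l=0}^{d'-1}\binom{w-l+r}{r}\geq\frac{d'(w-\mu)^r}{r!}.\]
Moreover, $\C(V)$ has a basis over $\C(V')$ consisting of monomials of degree less than $\deg\phi\le\mu$ in affine coordinates. With \eqref{eq:three}, this gives
\begin{equation}\label{eq:dimE}
\dim E\geq\frac{\mu(w-\mu)^r}{r!}\geq(1-r^2/k-o(1))w^rq.
\end{equation}

\medskip
\emph{Step 3: comparison of $\cM$ and $\cQ$.} In additive notation, we claim that $w_3\cQ-w_1\cM$ has a non-zero section. By the theorem of the cube,
\[\cM=\sum_c\cM_c+\sum_{c<c'}\cN_{cc'},\]
where $\cM_c$ comes from $C_c$, and $\cN_{cc'}$ comes from $C_c\times C_{c'}$ and has degree $0$ on the fibres of both projections. By \eqref{eq:one} and \eqref{eq:two},
\[\cN_{cc'}^2\geq-(2/k+o(1))q_cq_{c'}.\]
So, by \eqref{eq:param}, the class $B=w_2(\cQ_c+\cQ_{c'})-w_1\cN_{cc'}$ on $C_c\times C_{c'}$ satisfies $B^2\geq\eta^2w_1^2q_cq_{c'}$. Since $C_c$ has genus at most $q_c$, the other terms in the Riemann--Roch formula for $B$ are $O(w_1q_cq_{c'})$. Also $H^2(B)=0$, because the canonical class minus $B$ has negative degree on the fibres. Hence $B$ is effective.

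The class $(w_1+w_2)\cQ_c-w_1\cM_c$ on $C_c$ has degree $(\eta+o(1))w_1q_c$, which exceeds the genus. So it is effective too. The sum of all these classes is $w_3\cQ-w_1\cM$, and the claim follows.

Multiplication by such a section embeds $E$ in $H^0(w_3\cQ)$, which we regard as a space of rational functions. Call the image $E'$. As $t\to\infty$, we have $\dim H^0(t\cQ)=(1+O(1/t))t^rq$, by Riemann--Roch on each $C_c$. So \eqref{eq:param} and \eqref{eq:dimE} show that $E'$ has codimension at most $(\epsilon^m/4+o(1))w^rq$, and that $J=\dim E\le2w^rq$.

The space $H^0((w_3-w_0)\cQ)$ has dimension at least $(\epsilon^m-o(1))w^rq$. For $\varphi$ in this space, both $\varphi$ and $Q^{w_0}\varphi$ lie in $H^0(w_3\cQ)$. Those $\varphi$ for which both lie in $E'$ therefore form a subspace of dimension at least $(\epsilon^m/2-o(1))w^rq$.

Choose a basis $\varphi_1,\ldots,\varphi_J$ of $E$ among the sections \eqref{eq:mon}, and let
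\[\Lambda=\Big\{(t,t')\in\alg^{2J}:\sum_lt_l'\varphi_l=Q^{w_0}\sum_lt_l\varphi_l\ \text{ on }V\Big\}.\]
This subspace is defined over $K$, and we have shown that $\dim\Lambda\geq\epsilon^mJ/5$.

\medskip
\emph{Step 4: Siegel's lemma.} For each $c$, choose one coordinate $j_{b,i}$ with $c(i)=c$. The points $U\in V$ at which the chosen coordinates are roots of unity are Zariski dense. An isogeny of degree $N'$ changes the height of the $j$-invariant by at most $12\log N'+O(1)$ \cite[Theorem~1.1]{Pazuki}. So all the $j_{b,i}(U)$ have height $o(\log D)$, uniformly in $U$, and the same holds for $U$.

Evaluation at these points gives linear forms which cut out $\Lambda$. They have height $o(w\log D)$, since the coordinates of $\alpha,\beta$ are negligible. As $J$ is small, Lemma~\ref{lem:siegel} gives a non-zero $(t,t')\in\Lambda\cap K^{2J}$ of height $o(w\log D)$. Put $\Psi=\sum t_l\varphi_l$ and $\Psi'=\sum t_l'\varphi_l$, regarded as sections on $X^k$.

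\medskip
\emph{Step 5: evaluation at $R$.} The section $\Psi$ does not vanish identically on $V$, since otherwise $t=t'=0$. Its zero set is admissible, so $\Psi(R)\neq0$ by Proposition~\ref{prop:env}(1). In particular, $\alpha(P),\beta(P)$ are not both zero.

The $k$ points $(\alpha_b(R):\beta_b(R))$ are Galois conjugate, and $R$ has height $O(\log D)$. Since $\mu=o(w)$, the shape of \eqref{eq:mon} gives
\[w_0\,h(Q(R))=h(\Psi(R):\Psi'(R))\le wk\,h(\alpha(P):\beta(P))+o(w\log D).\]
On the other hand, by Proposition~\ref{prop:ht},
\[h(Q(R))\geq\int_\infty\log\lvert Q(R)\rvert_v=k\sum_id_ih(x_i)+o(\log D).\]
Therefore $h(\alpha(P):\beta(P))\geq(1-\epsilon)\sum_id_ih(x_i)-o(\log D)$. As $\epsilon$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:height}}

Write $X=X'\times X''$ as in Section~\ref{subsec:seq}. Let $\cA$ be the pullback of $\mathcal O(1,\ldots,1)$ under $j\colon X\to(\PP^1)^m$, and define $\cA'$ and $\cA''$ on $X'$ and $X''$ in the same way. These bundles are ample, and (1) holds for them with error $O(1)$.

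\begin{proof}[Proof of Theorem~\ref{thm:height}(1)]
Suppose first that $X=X'$. If $\cL$ is very ample, then Proposition~\ref{prop:key}, applied to two fixed coprime sections, gives $h_\cL(P)\geq\sum d_i(\cL)h(x_i)-o(\log D)$. For arbitrary $\cL$, apply this to $\cA^t\otimes\cL$ and $\cA^t\otimes\cL^{-1}$ with $t$ large.

In general, write $\cL=\cL'\otimes\cN$, where $\cL'$ comes from $X'$ and $\cN$ is algebraically trivial on the fibres of $X\to X''$. For each fixed $t$, the bundles $\cA'\otimes\cN^{\pm t}$ are ample on these fibres. They become ample after twisting by a power of $\cA''$. Hence $t\lvert h_\cN(P)\rvert\le h_{\cA'}(P')+o(\log D)$ for every $t$, so that $h_\cN(P)=o(\log D)$. The first case, applied to $\cL'$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}(2)]
For a large fixed $t_0$, choose coprime sections $\alpha,\beta$ of $\cA^{t_0}$ with $\dv\alpha\geq W$ and $\dv\beta\geq W'$. Restrict them to $X'\times\{P''\}$. We obtain sequences of sections, still called $\alpha,\beta$, of the very ample bundle $\cL=(\cA')^{t_0}$ on $X'$. Their coordinates are negligible, and they are coprime because $P''$ is generic. By \eqref{eq:gcd}, it suffices to prove that
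\begin{equation}\label{eq:goal}
h(\alpha(P'):\beta(P'))\geq h_\cL(P')-o(\log D).
\end{equation}

These sections may acquire a common component in the limit, so we first replace them. Let $m'=\dim X'$ and $p(t)=\dim H^0(X',\cL^t)$. By coprimality, the subspace
\[I=\alpha H^0(\cL^{t-1})+\beta H^0(\cL^{t-1})\subset H^0(\cL^t)\]
has codimension $p(t)-2p(t-1)+p(t-2)=O(t^{m'-2})$. A subspace whose members all vanish on some divisor has codimension at least $\binom{t+m'-1}{m'-1}$. Fix $t$ so large that the first number is less than the second.

Along a subsequence, $I$ converges in the complex Grassmannian to a subspace $I_\infty$. By the choice of $t$, this subspace has no fixed component, so a general pair of its elements is coprime. Choose a set of coordinates on $H^0(\cL^t)$ onto which $I_\infty$, and hence $I$, projects isomorphically. By prescribing fixed general rational values for these coordinates, we obtain $\alpha^*,\beta^*\in I$ which converge to coprime sections.

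By Cramer's rule, $\alpha^*$ and $\beta^*$ are combinations of $\alpha$ and $\beta$ whose coefficients are sections of $\cL^{t-1}$ with negligible coordinates. Together with Proposition~\ref{prop:key}, this gives
\begin{align*}
t\,h_\cL(P')-o(\log D)&\le h(\alpha^*(P'):\beta^*(P'))\\
&\le h(\alpha(P'):\beta(P'))+(t-1)h_\cL(P')+o(\log D).
\end{align*}
This is \eqref{eq:goal}.
\end{proof}

\section{The proofs of the main theorems}\label{sec:pf}

\subsection{Factorising a product of differences}

Let $T\subset\C^n$ be a special subvariety of dimension $m\geq1$, given by pairwise distinct $j$-maps $f_1,\ldots,f_n$. For a suitable $N_0$, each $f_i$ descends to a morphism $X=Y^m\to\PP^1$. A generic sequence $x$ of special points of $T$ lifts to a generic sequence $P$ of special points of $X$. The values of $\log D$ for $x$ and for $P$ differ by $O(1)$.

Let $\mathcal W$ be the finite set of non-cuspidal prime divisors of $X$ on which some $f_i-f_k$ with $i\ne k$ vanishes. For $W\in\mathcal W$, let $n_W$ be the order of $F_a(f_1,\ldots,f_n)$ along $W$. Singular moduli are integral, so the Weil functions of the cuspidal divisors vanish at special points above all but finitely many primes. Hence there is a finite set of primes $S_T$, independent of $a$, such that
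\begin{equation}\label{eq:factor}
-\log\lvert F_a(x)\rvert_v=\sum_{W\in\mathcal W}n_W\lambda_W(P,v)
\end{equation}
whenever $v$ is not above $S_T\cup\{\infty\}$. This holds for every special point $x\in T$ with pairwise distinct coordinates and every lift $P$ of $x$.

\begin{lem}\label{lem:local}
Let $P$ be a generic sequence of special points of $X$, and let $W\in\mathcal W$. Then $\int_p\lambda_W(P)=o(\log D)$, uniformly in $p\le\infty$.
\end{lem}

\begin{proof}
If $W$ involves no large coordinate, then even $\int\lambda_W(P)=o(\log D)$. So assume that it involves one.

The divisor $W$ lies in the pullback of the diagonal of $\PP^1\times\PP^1$ under some $(f_i,f_{i'})$. A Weil function for this pullback is
\[\log^+\lvert f_i\rvert_v+\log^+\lvert f_{i'}\rvert_v-\log\lvert f_i-f_{i'}\rvert_v.\]
By Proposition~\ref{prop:sep}, we get $\lambda_W(P)\le\lambda_\partial(P)+C\log D$, where $\partial$ is a fixed effective cuspidal divisor and $C$ is a constant. Put $\lambda^*=\min\{\lambda_W,C\log D\}$. Then
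\[\lambda_W(P)-\lambda^*(P)\le\min\{\lambda_W(P),\lambda_\partial(P)\}.\]
By Theorem~\ref{thm:height}(2), it is enough to bound $\int_p\lambda^*(P)$.

Fix $k$. Take $\sigma_1,\ldots,\sigma_k$ from Lemma~\ref{lem:conj}, fixing $P''$ and a field of definition of $\lambda_W$. At each $v$,
\[\sum_{b=1}^k\lambda^*(\sigma_bP)\le C\log D+\sum_{b<b'}\min\{\lambda_W(\sigma_bP),\lambda_W(\sigma_{b'}P)\}.\]
The $k$ pullbacks of $W$ to $(X')^k\times X''$ are distinct prime divisors. So Theorem~\ref{thm:height}(2) applies to each minimum. Integrating gives
\[k\int_p\lambda^*(P)\le C\log D+o(\log D).\]
Since $C$ does not depend on $k$, the lemma follows.
\end{proof}

Let $\mathcal I(a)$ be the set of variables which are involved in some $W\in\mathcal W$ with $n_W\ne0$. It is empty exactly when $F_a$ is a modular unit on $T$.

\begin{prop}\label{prop:lower}
Let $x$ be a generic sequence of special points of $T$. Let $a$ and $S$ vary along the sequence, with $\#S$ bounded and $\mathcal I=\mathcal I(a)$ constant and non-empty. Then, along a subsequence,
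\[h_S(F_a(x))\gg\max_{c\in\mathcal I}\log\lvert\Delta(j(P_c))\rvert.\]
\end{prop}

\begin{proof}
A non-cuspidal component of $f_i=f_k$ involves every variable on which $f_i$ or $f_k$ depends. So each $W$ with $n_W\ne0$ comes from a difference of $j$-maps on $Y^{\mathcal I}$. We shall only use the right hand side of \eqref{eq:factor}, and may therefore replace $X$ by $Y^{\mathcal I}$. The required lower bound is then $\gg\log D$.

Let $\mathcal W'$ consist of those $W$ which involve a large coordinate. Along a subsequence, $\lvert n_W\rvert$ attains its maximum over $\mathcal W'$ at a fixed $W_0$. We have $n_{W_0}\neq0$ by the definition of $\mathcal I$.

Take $\sigma=\sigma_2$ from Lemma~\ref{lem:conj} with $k=2$, fixing $P''$ and a field of definition of the Weil functions. Put $\xi=F_a(x)$. Enlarge $S_T$, independently of the sequence, so that $\lambda_W(P,v)$ depends only on $P''$ for $W\notin\mathcal W'$ and $v$ not above $S_T\cup\{\infty\}$. For such $v$, formula \eqref{eq:factor} gives
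\[-\log\lvert\xi/\sigma\xi\rvert_v=\sum_{W\in\mathcal W'}n_W\big(\lambda_W(P)-\lambda_W(\sigma P)\big).\]
Write $\lambda_0=\lambda_{W_0}(P)$, and let $\lambda_1,\ldots,\lambda_t$ be the other Weil functions on the right. By the choice of $W_0$,
\[\big\lvert\log\lvert\xi/\sigma\xi\rvert_v\big\rvert\geq\lambda_0-\sum_{l=1}^t\min\{\lambda_0,\lambda_l\}.\]

The $\lambda_l$ belong to distinct prime divisors of $(X')^2\times X''$, evaluated along a generic sequence. Integrate over all $v$ not above $S\cup S_T\cup\{\infty\}$. Theorem~\ref{thm:height} and Lemma~\ref{lem:local} give
\[2h_S(\xi)\geq h_{S\cup S_T}(\xi/\sigma\xi)\geq\sum_cd_c(W_0)h(j(P_c))-o(\log D).\]
Since $W_0$ involves a large coordinate, Proposition~\ref{prop:ht} shows that this is $\gg\log D$.
\end{proof}

\subsection{Completing the proofs}

By the Andr\'e--Oort theorem, every sequence of special points of $\C^n$ has a subsequence which is generic in some special subvariety.

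\begin{proof}[Proof of Theorem~\ref{thm:main}]
Galois conjugation permutes the special curves, and it preserves both alternatives of the theorem. Every singular modulus of discriminant $\Delta$ is conjugate to $j((\Delta+\sqrt\Delta)/2)$. So the last sentence of the theorem follows from Proposition~\ref{prop:curves}.

Suppose that the main assertion fails. Then there is a sequence of tuples, exponents and sets $S$ with $D\to\infty$ and $\#S\le s$, for which alternative (1) never holds and
\[h_S\Big(\prod_i(x_i-y)^{a_i}\Big)=o(\log D).\]
After conjugating, we may assume that $y=j((\Delta(y)+\sqrt{\Delta(y)})/2)$. Pass to a subsequence which is generic in a special subvariety $T\subset\C^{n+1}$, necessarily of positive dimension, and on which $\mathcal I(a)$ is constant. Case (2) of Proposition~\ref{prop:curves} is excluded, so $\mathcal I(a)$ contains every variable. This contradicts Proposition~\ref{prop:lower}.
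\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
If the product is a unit, then alternative (2) of Theorem~\ref{thm:main} fails. So, with finitely many exceptions, the tuple lies on a special curve along which the product is a rational constant. This constant is a unit and hence equals $\pm1$. Doubling the exponents shows that the curve is multiplicative. The statement for $n\le5$ follows from Theorem~\ref{thm:AEF}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
There are countably many special subvarieties. If no finite collection suffices, then there is a sequence $(x,a,S)$ satisfying the hypotheses such that each special subvariety gives the conclusion for only finitely many terms. Pass to a subsequence which is generic in a special subvariety $T$. Then $F_a$ is eventually not a modular unit on $T$. In particular $\dim T\geq1$, and we may assume that $\mathcal I(a)$ is constant and non-empty. Proposition~\ref{prop:lower} now contradicts $h_S(F_a(x))=0$.

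The converse follows from \eqref{eq:factor}. Let $S_0$ contain the sets $S_T$ for the positive-dimensional $T\in\mathcal T$, and the primes dividing a difference of coordinates of a point in $\mathcal T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Lift the sequence to $Y^n$. For (1), write $F$ as a quotient of coprime sections of $\mathcal O(d_1,\ldots,d_n)$ on $(\PP^1)^n$. Their pullbacks are coprime. Now combine \eqref{eq:gcd}, Theorem~\ref{thm:height}(2), and Proposition~\ref{prop:ht}.

For (2), take $T=\C^n$. At each $v$,
\[0\le\sum_W\lvert n_W\rvert\lambda_W-\Big\lvert\sum_Wn_W\lambda_W\Big\rvert\le2\max_W\lvert n_W\rvert\sum_{W\ne W'}\min\{\lambda_W,\lambda_{W'}\}.\]
Distinct diagonals have no common component. So $\sum\lvert n_W\rvert W$ is the pullback of $\sum\lvert a_{ik}\rvert\{X_i=X_k\}$, and the height attached to the diagonal $X_i=X_k$ is $h(x_i)+h(x_k)+O(1)$. The formula follows from \eqref{eq:factor}, Theorem~\ref{thm:height}(2), Lemma~\ref{lem:local}, and Proposition~\ref{prop:ht}.
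\end{proof}

\section{The Zilber--Pink connection}\label{sec:ZP}

An exact relation $\prod(x_i-y)^{a_i}=1$ places $(x_1-y,\ldots,x_n-y)$ in a proper algebraic subgroup of $(\C^\times)^n$. In this way Theorem~\ref{thm:AEF} follows from the Zilber--Pink conjecture for $\C^{n+1}\times(\C^\times)^n$, as shown in \cite[\S7]{AEF}. An effective form of the conjecture is the subject of the recent preprint \cite{EZP}, which we have not used. The deduction does not apply to Theorem~\ref{thm:unit}. The algebraic units form a group of infinite rank, and the hypothesis of that theorem does not produce an atypical intersection.

Three questions are left open here. First, we give no effective bound for the exceptional tuples or for $\kappa(n,s)$. Second, the positive-dimensional families in Theorem~\ref{thm:all} are characterised by their divisors, but we have listed them only when the differences share a term. Third, one expects Theorem~\ref{thm:all} to hold with arbitrary polynomials in place of differences. Theorem~\ref{thm:height} already covers all divisors. What is missing is an analogue of Proposition~\ref{prop:sep} for the distance from a special point to an arbitrary hypersurface.

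\end{document}
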